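\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corA}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{nrem}[thm]{}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ot}{\otimes}
\newcommand{\gd}{\delta}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
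\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\cC}{\mathtt{C}}
\newcommand{\cD}{\mathtt{D}}
\newcommand{\cF}{\mathtt{F}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\Fil}{\mathtt{Fil}}
\newcommand{\Cob}{\mathit{Cob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Spch}{\operatorname{Spc}^{\mathrm{h}}}
\newcommand{\fpmod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fib}{\operatorname{fib}}
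\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\name}[1]{\ulcorner #1 \urcorner}
\newcommand{\dto}{\rightsquigarrow}

\title{The nerves of steel conjecture fails\\ in every characteristic and at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The nerves of steel conjecture predicts that each prime of a rigid
    tensor-triangulated category lies below exactly one homological prime.
    It was recently disproved in characteristic zero.
    We show that it also fails in every positive characteristic
    and at every chromatic height.

    Over a field of characteristic $p$ a counterexample is given by bounded complexes
    in the linearised one-dimensional bordism category.
    If the circle is evaluated to $\gd$, then the conjecture holds for this category
    if and only if $\gd \notin \IF_p$. For $\gd \in \IF_p$ every $p$-adic lift of $\gd$
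    gives a different homological prime above the zero ideal.

    Over an arbitrary rigid $2$-ring $\cC$ we show that after freely adjoining a pointed
    dualisable object the conjecture fails above every prime of $\cC$.
    Adjoining an object with an endomorphism gives, above every prime of $\cC$,
    a prime that carries at least continuum many homological primes.
\end{abstract}

\section{Introduction}

The thick subcategories of finite spectra are classified by means of the nilpotence theorem:
the Morava $K$-theories detect which \emph{morphisms} are nilpotent,
and from this one deduces which \emph{objects} can be built from each other \cite{HS98}.
Balmer turned the two sides of this argument into two spaces
that can be attached to any rigid tensor-triangulated category \cite{Bal05, Bal20}.
They agree in the classical examples from homotopy theory,
algebraic geometry, and modular representation theory.
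In this paper we study how they differ for categories that are freely generated
by a dualisable object.

\subsection*{Primes and homological primes}

Throughout, a \emph{tt-category} is an essentially small tensor-triangulated category
in which all objects are dualisable,
and a \emph{tt-functor} is an exact symmetric monoidal functor.
A tt-category $\mcK$ embeds into the abelian category $\fpmod \mcK$
of finitely presented additive presheaves via the Yoneda functor $M \mapsto \hat M$.

\begin{defn}
    A \emph{prime} of $\mcK$ is a proper thick $\ot$-ideal $\mcP \subset \mcK$
    such that $M \ot M' \in \mcP$ implies $M \in \mcP$ or $M' \in \mcP$.
    A \emph{homological prime} is a maximal proper Serre $\ot$-ideal
    $\mcB \subset \fpmod \mcK$.
    We write $\Spc \mcK$ and $\Spch \mcK$ for the sets of these and
    \[
        \phi: \Spch \mcK \longrightarrow \Spc \mcK, \qquad
        \mcB \mapsto \{ M \;|\; \hat M \in \mcB \}
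    \]
    for the comparison map.
    We say that $\mcK$ satisfies the \emph{nerves of steel conjecture}
    if $\phi$ is bijective.
\end{defn}

The map $\phi$ is always surjective \cite[Corollary 3.9]{Bal20},
and the suggestion that it might always be injective goes back to
\cite[Remark 5.15]{Bal20}.
Following a non-rigid example of Hyslop \cite{Hys24},
it was disproved by Barthel, Hyslop, and Ramzi \cite[Theorem A]{BHR26},
who found a rational prime of the free rigid $2$-ring on a pointed object
above which $\phi$ is not injective.
Coulembier \cite{Cou26} gave a second, more elementary counterexample.
In the positive direction, Hyslop \cite{Hys26} proved the conjecture for
rational rigid $2$-rings whose objects are Schur-finite;
see \cite{Bal26} for an integral form of this hypothesis.

Both counterexamples live in characteristic zero, and both rely on the
semisimplicity of Deligne's category $\mathrm{Rep}(\GL_t)$ for $t \notin \IZ$,
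which is false in characteristic $p$.
This leaves open whether the conjecture holds in the two settings
that supply many of its examples:
over fields of positive characteristic, and at positive chromatic height.
We show that the answer is negative in all of these cases.

\subsection*{A $1$-categorical counterexample in characteristic $p$}

Let $k$ be a field and $\gd \in k$.
Take the $k$-linearisation of the oriented bordism category $\Cob_1$,
identify the circle with the scalar $\gd$, and add direct sums and summands.
The result is Deligne's category $\mcD_\gd = \mathrm{Rep}(\GL_\gd)$,
the universal home of a dualisable object of dimension $\gd$.
We write $\mcK_\gd := K^b(\mcD_\gd)$ for its bounded homotopy category.
In characteristic $p$ nothing needs to be added to it to obtain a counterexample.

\begin{theorem}[{\ref{thm:Ap}}]\label{thm:A}
    Let $k$ be a field of characteristic $p > 0$.
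    Then $\mcK_\gd$ satisfies the nerves of steel conjecture
    if and only if $\gd \notin \IF_p$.
    For $\gd \in \IF_p$ the zero ideal of $\mcK_\gd$ is prime and there is an injection
    \[
        \{ t \in \IZ_p \;|\; t \equiv \gd \bmod p \} \hookrightarrow \phi^{-1}(0).
    \]
\end{theorem}

The proof evaluates $\mcK_\gd$ on the vector spaces $k^n$ with $n \equiv \gd \bmod p$.
Whether a given \emph{object} becomes zero is independent of $n$ once $n$ is large.
Whether a given \emph{morphism} becomes zero can depend on
any prescribed higher $p$-adic digit of $n$.

That the limits of the categories $\mathrm{Rep}(\GL_n)$ in characteristic $p$
remember the $p$-adic limit of $n$ is an observation of Deligne,
which was developed by Harman \cite{Har16}
and by Etingof, Harman, and Ostrik \cite{EHO18}.
It also underlies the non-uniqueness of local abelian envelopes
in the sense of Coulembier \cite{Cou23}.
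We show that this parameter is seen by $\Spch$ and is invisible to $\Spc$.

The same holds for the free rigid $2$-ring on one object,
which is called the affine line in \cite{BHR26}.

\begin{corA}[{\ref{cor:Bp}}]\label{cor:B}
    The free rigid $2$-ring on one object has a prime that lies below
    at least continuum many homological primes.
\end{corA}

\subsection*{Counterexamples over an arbitrary base}

A \emph{$2$-ring} is a small idempotent complete stable $\infty$-category
with a biexact symmetric monoidal structure.
It is \emph{rigid} if all its objects are dualisable,
and then its homotopy category is a tt-category.
For a rigid $2$-ring $\cC$ we write $\cC\{X, f\}$ for the free rigid $\cC$-algebra
on an object $X$ with a morphism $f: \1 \to X$,
and $\cC\{X, e\}$ for the free one on an object with an endomorphism $e: X \to X$.

\begin{theorem}[{\ref{thm:Cp}}]\label{thm:C}
    Let $\cC$ be any rigid $2$-ring and $\mcP$ any prime of $\cC$.
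    \begin{enumerate}
        \item There is a prime of $\cC\{X, f\}$ that restricts to $\mcP$
        and lies below at least two homological primes.
        \item There is a prime of $\cC\{X, e\}$ that restricts to $\mcP$
        and lies below at least continuum many homological primes.
    \end{enumerate}
\end{theorem}

For $\cC$ the $2$-ring of perfect complexes over $\IQ$
the first part is \cite[Theorem A]{BHR26}.
Our proof differs from theirs even in that case.
It uses only the universal property of $\cC\{X, f\}$
and needs no information about its mapping spaces.
Set $H := \1 \oplus \Sigma\1$.
The idea is that two kinds of filtration,
one that hides the point $f$ and one that cancels a copy of $H$,
interleave the primes belonging to the pointed objects
$(H^{\oplus n}, 0)$ and $(H^{\oplus n}, \text{inclusion of a summand})$.
The two sequences of primes therefore have the same limit,
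although $f$ vanishes along one of them and splits along the other.
Cancelling $H$ is a filtered analogue of the Duflo--Serganova functor,
which was used to pass to infinite rank in \cite{EHS20}.

\begin{corA}[{\ref{cor:Dp}}]\label{cor:D}
    For every prime number $p$ and every height $0 \le n \le \infty$
    the nerves of steel conjecture fails for the free rigid $2$-ring on a pointed object
    at a prime that restricts to the $K(n)$-acyclic finite spectra.
    It also fails for rigid $2$-rings that are linear over any given field,
    or over the dualisable $K(n)$-local or $T(n)$-local spectra for any finite $n$.
\end{corA}

Our results bound certain fibres of $\phi$ from below.
We do not determine these fibres, and we do not know whether the prime in
corollary \ref{cor:B} can be chosen to have finite height.

\subsection*{Notation}
We write $A^\vee$ for the dual of $A$ and
$\name{g}: \1 \to B \ot A^\vee$ for the mate of a morphism $g: A \to B$.
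Primes of a rigid $2$-ring are by definition those of its homotopy category.
The $2$-ring of finite spectra is $\Sp^\omega$,
and $D^b(k)$ is the tt-category of bounded complexes of
finite-dimensional $k$-vector spaces.
`Almost all' means `all but finitely many'.

\subsection*{Structure of the paper}
Section \ref{sec:limits} explains how to obtain a homological prime
from a sequence of tt-functors.
In section \ref{sec:free} we introduce the universal categories.
Theorem \ref{thm:A} and corollary \ref{cor:B} are proved in section \ref{sec:charp},
and theorem \ref{thm:C} and corollary \ref{cor:D} in section \ref{sec:base};
these two sections are independent of each other.
The last section draws a consequence for residue fields.


\section{Homological primes as limits}\label{sec:limits}

\subsection{The module category}

\begin{nrem}\label{nrem:mod}
    We use the following standard properties of $\fpmod\mcK$,
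    for which we refer to \cite{BKS19} and \cite[Section 2]{Bal20}.
    \begin{itemize}
        \item The category $\fpmod\mcK$ is abelian, $M \mapsto \hat M$ is
        fully faithful and homological, and every object is of the form $\im \hat g$
        for a morphism $g$ of $\mcK$.
        \item It has a right exact symmetric monoidal structure for which
        $M \mapsto \hat M$ is symmetric monoidal, and $\hat M \ot -$ is exact for all $M$.
        \item Every tt-functor $F: \mcK \to \mcL$ extends to an exact symmetric monoidal
        functor $\hat F: \fpmod\mcK \to \fpmod\mcL$.
    \end{itemize}
    A Serre $\ot$-ideal is proper if and only if it does not contain $\hat\1$.
\end{nrem}

\begin{defn}
    A morphism $g$ of $\mcK$ \emph{vanishes at} a homological prime $\mcB$
    if $\im \hat g \in \mcB$.
\end{defn}

\begin{defn}
    A \emph{split field} is a non-zero tt-category in which every non-zero morphism
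    $\1 \to Z$ is a split monomorphism.
\end{defn}

For example $D^b(k)$ is a split field.

\begin{lem}\label{lem:splitfield}
    A split field has exactly one homological prime and exactly one prime.
\end{lem}
\begin{proof}
    Let $N = \im \hat g$ be non-zero, where $g: A \to B$.
    Then $\name{g} \neq 0$, so $\name{g}$ is a split monomorphism.
    In the module category it factors through
    $\im(\hat g \ot \hat A^\vee) = N \ot \hat A^\vee$.
    Hence any Serre $\ot$-ideal containing $N$ contains $\hat\1$,
    and $0$ is the only proper one.
    The second claim follows as $\phi$ is surjective.
\end{proof}

\subsection{Sequences of functors}

All our homological primes will come from the next lemma.
The maximality argument in its proof is that of \cite[Lemma 3.8]{Bal20}.
The strategy of comparing functors that have the same kernel,
but disagree on a morphism out of the unit, is the one of \cite{BHR26, Cou26}.

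\begin{lem}\label{lem:limit}
    Let $F_n: \mcK \to \mcL_n$ be a sequence of tt-functors and suppose that
    \[
        \mcQ := \{ M \in \mcK \;|\; F_n(M) = 0 \text{ for almost all } n \}
    \]
    is a prime.
    Then there is a homological prime $\mcB$ with $\phi(\mcB) = \mcQ$
    such that for all $f: \1 \to Z$ in $\mcK$:
    \begin{enumerate}
        \item if $F_n(f) = 0$ for almost all $n$, then $f$ vanishes at $\mcB$,
        \item if $F_n(f)$ is a split monomorphism for almost all $n$,
        then $f$ does not vanish at $\mcB$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Let $\mcJ$ be the Serre $\ot$-ideal of those $N \in \fpmod\mcK$
    with $\hat F_n(N) = 0$ for almost all $n$.
    Call a Serre $\ot$-ideal \emph{admissible} if it contains $\mcJ$
    and its preimage in $\mcK$ is $\mcQ$.
    Then $\mcJ$ is admissible, and by Zorn's lemma there is a maximal
    admissible ideal $\mcB$. It is proper because $\1 \notin \mcQ$.

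    Let $S \notin \mcQ$.
    Since $\hat S \ot -$ is exact,
    $\mcB_S := \{ N \;|\; N \ot \hat S \in \mcB \}$
    is a Serre $\ot$-ideal containing $\mcB$.
    It is admissible because $\mcQ$ is prime, so $\mcB_S = \mcB$.
    The coevaluation $\1 \to S \ot S^\vee$ becomes a split monomorphism
    after tensoring with $S$. Therefore its kernel $I_S \subset \hat\1$
    satisfies $I_S \ot \hat S = 0$, and so $I_S \in \mcB_S = \mcB$.

    A Serre $\ot$-ideal strictly containing $\mcB$ is not admissible,
    so it contains $\hat S$ for some $S \notin \mcQ$.
    It then contains both $\hat S \ot \hat S^\vee$ and $I_S$, and hence $\hat\1$.
    This shows that $\mcB$ is a homological prime.

    In case 1 we have $\im \hat f \in \mcJ \subset \mcB$.
    In case 2 we have $\ker \hat f \in \mcJ \subset \mcB$,
    so $\im \hat f \in \mcB$ would imply $\hat\1 \in \mcB$.
\end{proof}


\section[The bordism category and free rigid 2-rings]
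{The bordism category and free rigid $2$-rings}\label{sec:free}

\subsection{The linearised bordism category}

\begin{defn}
    Let $k$ be a field and $\gd \in k$.
    Consider the category whose objects are finite signed sets and
    whose morphisms are $k$-linear combinations of diffeomorphism classes of oriented
    $1$-dimensional bordisms, modulo the relation $W \amalg S^1 = \gd \cdot W$.
    It is symmetric monoidal under disjoint union.
    We let $\mcD_\gd$ be its completion under finite sums and summands,
    $X \in \mcD_\gd$ the positive point, and $\mcK_\gd := K^b(\mcD_\gd)$.
\end{defn}

\begin{nrem}\label{nrem:omega}
    Every object of $\mcD_\gd$ is a summand of a finite sum of objects
    $X^{\ot r} \ot (X^\vee)^{\ot s}$.
    The space $\Hom(X^{\ot r}, X^{\ot s})$ is zero for $r \neq s$,
    and is the group algebra $k\Sigma_r$ for $r = s$.

    Call $n \in \IN$ \emph{allowed} if $n \cdot 1_k = \gd$.
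    For such $n$ the universal property of $\mcD_\gd$ \cite[Proposition 10.3]{Del07}
    gives a $k$-linear symmetric monoidal functor
    $\Omega_n: \mcD_\gd \to \mathrm{Rep}(\GL_n)$
    to the representations of the group scheme $\GL_n$ over $k$,
    which sends $X$ to $V = k^n$.
    Applying it termwise and forgetting the action we obtain a tt-functor
    \[
        \omega_n: \mcK_\gd \longrightarrow D^b(k).
    \]
    For the rest of this subsection $k$ has characteristic $p$ and $\gd \in \IF_p$,
    so that infinitely many $n$ are allowed.
    The next two lemmas are classical.
\end{nrem}

\begin{lem}\label{lem:ff}
    For $A, B \in \mcD_\gd$ the map
    $\Hom(A, B) \to \Hom_{\GL_n}(\Omega_n A, \Omega_n B)$
    is bijective for almost all allowed $n$.
\end{lem}
\begin{proof}
    By additivity and duality we may take $A = X^{\ot r}$ and $B = X^{\ot s}$.
    If $r \neq s$ both sides vanish, the right one because the centre of $\GL_n$
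    acts with different weights.
    Now let $r = s \le n$ and $v := e_1 \ot \dots \ot e_r \in V^{\ot r}$.
    An equivariant endomorphism of $V^{\ot r}$ commutes with $g^{\ot r}$
    for all $n \times n$ matrices $g$, as $\GL_n$ is dense in the scheme of matrices.
    The vectors $g^{\ot r} v$ span $V^{\ot r}$,
    so the endomorphism is determined by its value on $v$.
    This value lies in the weight space of $v$,
    which has the basis $(\sigma v)_{\sigma \in \Sigma_r}$.
\end{proof}

\begin{lem}\label{lem:ext}
    For $A, B \in \mcD_\gd$, all allowed $n \ge 1$, and $i > 0$ we have
    $\Ext^i_{\GL_n}(\Omega_n A, \Omega_n B) = 0$.
\end{lem}
\begin{proof}
    It suffices to show that $H^i(\GL_n; V^{\ot r} \ot (V^\vee)^{\ot s}) = 0$ for $i > 0$.
    Both $V$ and $V^\vee$ are induced from characters of a Borel subgroup,
    so they have good filtrations.
    Tensor products of modules with good filtrations have good filtrations
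    \cite[II.4.21]{Jan03}, and a module with a good filtration has no
    higher cohomology \cite[II.4.13]{Jan03}.
\end{proof}

\begin{proposition}\label{prop:objects}
    If $M \in \mcK_\gd$ is non-zero, then $\omega_n(M) \neq 0$
    for almost all allowed $n$.
    In particular the zero ideal of $\mcK_\gd$ is prime.
\end{proposition}
\begin{proof}
    Let $n$ be so large that lemma \ref{lem:ff} applies to all pairs of terms
    of the bounded complex $M$.
    Suppose that $\omega_n(M) = 0$, so that $C := \Omega_n(M)$ is an exact complex
    of representations.
    Its cycles fit into short exact sequences $0 \to Z^j \to C^j \to Z^{j+1} \to 0$,
    with $Z^j = 0$ for $j \ll 0$.
    Lemma \ref{lem:ext} and induction on $j$ show that $\Ext^i_{\GL_n}(C^l, Z^j) = 0$
    for all $l, j$ and all $i > 0$.
    Hence each of the complexes $\Hom_{\GL_n}(C^l, C)$ is exact,
    and so is the total complex $\Hom_{\GL_n}(C, C)$.
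    Therefore $C$ has an equivariant contracting homotopy.
    By the choice of $n$ this lifts to a contracting homotopy of $M$, so $M = 0$.

    If $M$ and $M'$ are non-zero, then
    $\omega_n(M \ot M') \cong \omega_n(M) \ot \omega_n(M') \neq 0$ for large allowed $n$.
    As $\mcK_\gd \neq 0$, this proves the second claim.
\end{proof}

\subsection{Free constructions}

Fix a rigid $2$-ring $\cC$.
By a \emph{$\cC$-algebra} we mean a $2$-ring $\cD$ with an exact symmetric monoidal
functor $\cC \to \cD$.
We let $\cD^{\mathrm{d}} \subset \cD$ be the full subcategory of dualisable objects,
which is again a $\cC$-algebra.

\begin{lem}\label{lem:free}
    The functors that send a $\cC$-algebra $\cD$ to the space of objects,
    of pointed objects $\1 \to V$, and of endomorphisms $V \to V$ in $\cD^{\mathrm{d}}$
    are corepresented by rigid $\cC$-algebras.
    We denote them by $\cC\{X\}$, $\cC\{X, f\}$, and $\cC\{X, e\}$.
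\end{lem}
\begin{proof}
    The $\infty$-category of $\cC$-algebras is presentable,
    and its limits and filtered colimits are computed on underlying $\infty$-categories.
    The functor $\cD \mapsto \cD^{\mathrm{d}}$ preserves limits
    by \cite[Proposition 4.6.1.11]{LurHA}.
    It preserves filtered colimits because a duality is witnessed by finitely many
    objects, morphisms, and equations in the homotopy category.
    Hence each of the three functors is accessible and preserves limits,
    so it is corepresented by some $\cF$ \cite[Proposition 5.5.2.7]{LurHTT}.
    The universal element lies in $\cF^{\mathrm{d}}$,
    and so the inclusion $\cF^{\mathrm{d}} \to \cF$ has a section.
    Therefore $\cF$ is rigid.
\end{proof}

\begin{remark}
    By the one-dimensional cobordism hypothesis \cite{LurCH} and its generalisations
    these algebras can be described as linearised bordism $\infty$-categories;
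    see \cite{BHR26, Ram26}. We will not need this description.
\end{remark}


\section[The 1-categorical counterexample]
{The $1$-categorical counterexample}\label{sec:charp}

\subsection{Detecting ranks by morphisms}

The rank of a matrix $a$ is not a polynomial in its entries.
It is, however, the trace of $ab$ for any solution $b$ of the \emph{linear}
equation $aba = a$, and the solvability of a linear equation can be expressed
by the vanishing of a morphism to a cone.

\begin{construction}\label{con:rank}
    Let $a: A \to A$ be an endomorphism in a tt-category and $c$ an integer.
    Let $\Tr_a: A \ot A^\vee \to \1$ be the composite of $a \ot \id$
    with the symmetry and the evaluation. Choose an exact triangle
    \[
        A \ot A^\vee \xrightarrow{\ (a \ot a^\vee,\, \Tr_a)\ } (A \ot A^\vee) \oplus \1
        \xrightarrow{\ q\ } Z \longrightarrow \Sigma(A \ot A^\vee)
    \]
    and define
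    \[
        \rho(a, c) := q \circ (\name{a},\, c \cdot \id_\1): \1 \longrightarrow Z.
    \]
    Up to an isomorphism of its target this morphism does not depend on the triangle,
    and in the same sense $F(\rho(a, c)) = \rho(F(a), c)$ for every tt-functor $F$.
\end{construction}

\begin{lem}\label{lem:rank}
    Let $k$ have characteristic $p$ and let $a$ be an endomorphism of a
    finite-dimensional vector space $A$, considered in $D^b(k)$.
    Then $\rho(a, c)$ is zero if $\rk(a) \equiv c \bmod p$
    and is a split monomorphism otherwise.
\end{lem}
\begin{proof}
    Under $A \ot A^\vee \cong \End(A)$ the first map of the triangle is
    $b \mapsto (aba, \Tr(ab))$.
    So $\rho(a, c) = 0$ if and only if there is a $b \in \End(A)$
    with $aba = a$ and $\Tr(ab) = c$.
    The first equation always has a solution.
    For every solution $ab$ is an idempotent with the same image as $a$,
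    and hence $\Tr(ab) = \rk(a) \cdot 1_k$.
    This gives the criterion for vanishing.
    The rest holds because $D^b(k)$ is a split field.
\end{proof}

For an object $Y$ of a tt-category and $j \ge 0$ we let
\[
    a_j(Y) := \sum_{\sigma \in \Sigma_{p^j}} \operatorname{sgn}(\sigma)\, \sigma
    \ \in\ \End(Y^{\ot p^j})
\]
be the antisymmetriser.
We write $t_j \in \{0, \dots, p-1\}$ for the digits of a $p$-adic integer
$t = \sum_j t_j p^j$.

\begin{lem}\label{lem:digits}
    Over a field of characteristic $p$ we have
    $\rk a_j(k^n) \equiv n_j \bmod p$.
\end{lem}
\begin{proof}
    The antisymmetriser kills all basis tensors with a repeated index,
    since its terms cancel in pairs.
    It sends any other basis tensor to a non-zero vector that, up to sign,
    only depends on the set of indices, and the vectors belonging to different sets
    have disjoint supports.
    So the rank is $\binom{n}{p^j}$, which is congruent to $n_j$ by Lucas's theorem.
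\end{proof}

\begin{proposition}\label{prop:padic}
    Let $k$ have characteristic $p$ and $\gd \in \IF_p$.
    Let $G: \mcL \to \mcK_\gd$ be a tt-functor and $Y \in \mcL$ an object
    with $G(Y) \cong X$. Then $\ker G$ is a prime, and for each $t \in \IZ_p$
    with $t \equiv \gd \bmod p$ there is a homological prime
    $\mcB_t \in \phi^{-1}(\ker G)$ such that for all $j \ge 0$ and $0 \le c < p$
    \[
        \rho(a_j(Y), c) \text{ vanishes at } \mcB_t
        \quad\Longleftrightarrow\quad c = t_j.
    \]
    In particular the $\mcB_t$ are pairwise distinct.
\end{proposition}
\begin{proof}
    For $i \ge 1$ let
    \begin{equation}\label{eq:sequence}
        n(t, i) := p^i + \sum_{j < i} t_j p^j.
    \end{equation}
    These integers are allowed and tend to infinity.
    Set $F_i := \omega_{n(t,i)} \circ G$.
    By proposition \ref{prop:objects} the objects killed by almost all $F_i$
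    are exactly those of $\ker G$, and $\ker G$ is prime
    because it is the preimage of a prime.
    Let $\mcB_t$ be the homological prime provided by lemma \ref{lem:limit}.

    We have $F_i(Y) \cong k^{n(t,i)}$, and for $i > j$ the $j$th digit of $n(t,i)$ is $t_j$.
    By lemmas \ref{lem:rank} and \ref{lem:digits}, for all $i > j$ the morphism
    $F_i(\rho(a_j(Y), c))$ is zero if $c = t_j$
    and is a split monomorphism if $c \neq t_j$.
    The claim now follows from the two cases of lemma \ref{lem:limit}.
\end{proof}

\subsection{Non-integral dimensions}

\begin{proposition}\label{prop:generic}
    If $\gd \in k$ is not in the image of $\IZ \to k$, then $\mcK_\gd$ is a split field.
\end{proposition}
\begin{proof}
    We first show that for all $A \in \mcD_\gd$ the composition pairing
    \[
        \Hom(A, \1) \times \Hom(\1, A) \longrightarrow \End(\1) = k
    \]
    is perfect. It suffices to consider $A = X^{\ot r} \ot (X^\vee)^{\ot s}$.
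    For $r \neq s$ both spaces vanish.
    For $r = s$ both have bases indexed by $\Sigma_r$, and the pairing is
    $(\sigma, \pi) \mapsto \gd^{z(\sigma\pi)}$, where $z$ counts cycles.
    It is perfect as soon as $\sum_\sigma \gd^{z(\sigma)} \sigma$
    is a unit of $k\Sigma_r$.
    By \cite{Juc74} this element is the product $\prod_{i=1}^r (\gd + L_i)$
    with $L_i = \sum_{l < i} (l\; i)$, and each $L_i$ acts diagonalisably
    on $\IQ\Sigma_r$ with integer eigenvalues.
    So $L_i \in \IZ\Sigma_r$ is a root of a monic polynomial that splits over $\IZ$.
    Since $-\gd$ is not a root of this polynomial in $k$, each $\gd + L_i$ is a unit.

    The pairing is natural in $A$. For a bounded complex $Z$ it therefore
    identifies the complex $\Hom(Z, \1)$ with the dual of $\Hom(\1, Z)$,
    and it induces a perfect pairing on homotopy classes.
    So every non-zero morphism $\1 \to Z$ in $\mcK_\gd$ has a retraction.
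\end{proof}

\subsection{Proof of theorem \ref{thm:A}}

\begin{thm}[Theorem \ref{thm:A}]\label{thm:Ap}
    Let $k$ be a field of characteristic $p > 0$.
    Then $\mcK_\gd$ satisfies the nerves of steel conjecture
    if and only if $\gd \notin \IF_p$.
    For $\gd \in \IF_p$ the zero ideal is prime and
    the $p$-adic lifts of $\gd$ inject into $\phi^{-1}(0)$.
\end{thm}
\begin{proof}
    For $\gd \notin \IF_p$ combine proposition \ref{prop:generic}
    with lemma \ref{lem:splitfield}.
    For $\gd \in \IF_p$ apply proposition \ref{prop:padic} to the identity functor.
\end{proof}

\begin{cor}[Corollary \ref{cor:B}]\label{cor:Bp}
    The $2$-ring $\Sp^\omega\{X\}$ has a prime that lies below
    at least continuum many homological primes.
\end{cor}
\begin{proof}
    Take $k = \IF_p$ and any $\gd \in \IF_p$.
    Inverting the chain homotopy equivalences in the category of bounded complexes
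    over $\mcD_\gd$ gives a stable symmetric monoidal $\infty$-category
    with homotopy category $\mcK_\gd$.
    It is idempotent complete because $\mcD_\gd$ is \cite[Theorem 2.8]{BS01},
    so it is a rigid $2$-ring.
    Since $\Sp^\omega$ is the initial $2$-ring, the object $X \in \mcK_\gd$
    is classified by a functor out of $\Sp^\omega\{X\}$.
    Proposition \ref{prop:padic} applies to this functor.
\end{proof}


\section[The infinity-categorical counterexamples]
{The $\infty$-categorical counterexamples}\label{sec:base}

In this section $\cC$ is a rigid $2$-ring and $\mcP$ is a prime of $\cC$.

\subsection{Filtered objects and degenerations}

\begin{nrem}\label{nrem:fil}
    The $\infty$-category $\Fun(\IZ, \Sp)$ of filtered spectra
    $\dots \to M_{i-1} \to M_i \to \dots$ is symmetric monoidal under Day convolution.
    The functors
    \[
        \colim M \qquad \text{and} \qquad
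        \gr M := \bigoplus_{i \in \IZ} \cofib(M_{i-1} \to M_i)
    \]
    to $\Sp$ are symmetric monoidal and preserve colimits;
    see \cite[Sections 3.1 and 3.2]{LurRot}.
    Tensoring with $\Ind\cC$ gives two symmetric monoidal $\Ind\cC$-linear functors
    $\Fun(\IZ, \Ind\cC) \to \Ind\cC$, defined by the same formulas.

    For $C \in \cC$ let $C(i)$ be the filtered object that is zero in degrees
    less than $i$ and constant with value $C$ from degree $i$ on.
    Then $C(i) \ot C'(j) \simeq (C \ot C')(i+j)$, and the unit is $\1(0)$.
    The thick subcategory $\Fil(\cC)$ generated by the $C(i)$ is therefore
    a rigid $\cC$-algebra via $C \mapsto C(0)$, and we obtain two maps of $\cC$-algebras
    \[
        \cC \xleftarrow{\ \gr\ } \Fil(\cC) \xrightarrow{\ \colim\ } \cC.
    \]
    Both send $C(i)$ to $C$.
    The canonical morphism $\tau: C(i+1) \to C(i)$ satisfies
    $\colim \tau = \id_C$ and $\gr \tau = 0$.
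\end{nrem}

\begin{lem}\label{lem:semicont}
    If $M \in \Fil(\cC)$ satisfies $\gr M \in \mcP$, then $\colim M \in \mcP$.
\end{lem}
\begin{proof}
    Every $M \in \Fil(\cC)$ takes values in $\cC$, is zero in low degrees,
    and is constant in high degrees, because these conditions define a thick subcategory
    containing the generators.
    So $\colim M$ is a finite iterated extension of summands of $\gr M$,
    and the claim follows as $\mcP$ is thick.
\end{proof}

\begin{nrem}\label{nrem:models}
    Let $\cF$ be either $\cC\{X, f\}$ or $\cC\{X, e\}$.
    By a \emph{model} in a rigid $\cC$-algebra we mean a pointed object in the first case
    and an object with an endomorphism in the second.
    A model $x$ in $\cC$ is classified by a map of $\cC$-algebras $F_x: \cF \to \cC$,
    and we obtain a prime
    \[
        \mcP(x) := F_x^{-1}(\mcP)
    \]
    of $\cF$, which restricts to $\mcP$.
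    Two models are equivalent as soon as they are isomorphic in the homotopy category.
    This is clear for pointed objects, and for endomorphisms
    it is shown in \cite[Section 2.3]{Ste18}.
    So $\mcP(x)$ only depends on the isomorphism class of $x$ in the homotopy category.
\end{nrem}

\begin{defn}
    For models $x$ and $y$ in $\cC$ we write $x \dto y$ if there is a model $z$
    in $\Fil(\cC)$ with $\gr z \cong x$ and $\colim z \cong y$.
\end{defn}

\begin{lem}\label{lem:degeneration}
    If $x \dto y$, then $\mcP(x) \subset \mcP(y)$.
\end{lem}
\begin{proof}
    Let $F_z: \cF \to \Fil(\cC)$ classify $z$.
    By the universal property of $\cF$ we have $\gr \circ F_z \simeq F_x$
    and $\colim \circ F_z \simeq F_y$.
    Now apply lemma \ref{lem:semicont} to $F_z(M)$ for $M \in \mcP(x)$.
\end{proof}

\subsection{The prime at infinite rank}

\begin{construction}\label{con:H}
    Let $\tilde H \in \Fil(\cC)$ be defined by the cofibre sequence
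    \[
        \1(1) \xrightarrow{\ \tau\ } \1(0) \xrightarrow{\ \tilde\iota\ } \tilde H.
    \]
    Since $\colim\tau$ is the identity, $\colim \tilde H = 0$.
    Since $\gr\tau = 0$, there is an isomorphism of $\gr \tilde H$
    with $H = \1 \oplus \Sigma\1$ under which $\gr\tilde\iota$
    is the inclusion $\iota: \1 \to H$ of the first summand.

    For either choice of $\cF$ let $x_n := (H^{\oplus n}, 0)$ be the model
    whose point, or endomorphism, is zero.
    The filtered model $(H^{\oplus n}(0) \oplus \tilde H, 0)$ shows that
    $x_{n+1} \dto x_n$. So the primes $\mcP(x_n)$ decrease, and we define
    \[
        \mcP_\infty := \bigcap_{n \ge 0} \mcP(x_n) \ \subset\ \cF.
    \]
    This is a proper thick $\ot$-ideal that restricts to $\mcP$. It is prime:
    if $M \ot M' \in \mcP_\infty$, then one of the two factors lies in
    infinitely many $\mcP(x_n)$, and hence in all of them.
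\end{construction}

\begin{defn}
    A sequence of models $(y_n)_{n \ge 0}$ in $\cC$ is \emph{interleaved}
    if for every $n$ there is an $n'$ with $x_{n'} \dto y_n \dto x_n$.
\end{defn}

\begin{proposition}\label{prop:interleaved}
    For every interleaved sequence $(y_n)$ there is a homological prime
    $\mcB \in \phi^{-1}(\mcP_\infty)$ of $\cF$ with the following property.
    A morphism $g: \1 \to Z$ of $\cF$ vanishes at $\mcB$ if $F_{y_n}(g) = 0$
    for almost all $n$, and it does not vanish at $\mcB$ if $F_{y_n}(g)$
    is a split monomorphism for almost all $n$.
\end{proposition}
\begin{proof}
    Lemma \ref{lem:degeneration} gives
    \[
        \mcP_\infty \ \subset\ \mcP(x_{n'}) \ \subset\ \mcP(y_n) \ \subset\ \mcP(x_n).
    \]
    As the $\mcP(x_n)$ decrease, an object lies in almost all $\mcP(y_n)$
    if and only if it lies in $\mcP_\infty$.
    The composite of $F_{y_n}$ with the Verdier quotient $\cC \to \cC/\mcP$
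    is a tt-functor on homotopy categories with kernel $\mcP(y_n)$.
    We can therefore apply lemma \ref{lem:limit} to these composites.
\end{proof}

The sequence $(x_n)$ is itself interleaved, as one sees by using constant filtrations.
It remains to find other interleaved sequences and to tell them apart.

\subsection{Pointed objects and Jordan blocks}

\begin{lem}\label{lem:pointed}
    For $\cF = \cC\{X, f\}$ the pointed objects
    $y_n := (H^{\oplus n} \oplus H, (0, \iota))$ form an interleaved sequence.
\end{lem}
\begin{proof}
    For any pointed object $(V, v)$ of $\cC$ the filtered pointed object
    \[
        \1(0) \xrightarrow{\ v(0)\ } V(0) \xrightarrow{\ \tau\ } V(-1)
    \]
    shows that $(V, 0) \dto (V, v)$. In particular $x_{n+1} \dto y_n$.
    The filtered pointed object $(H^{\oplus n}(0) \oplus \tilde H, (0, \tilde\iota))$
    shows that $y_n \dto x_n$.
\end{proof}

\begin{nrem}
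    We now turn to $\cF = \cC\{X, e\}$.
    The \emph{Jordan block} $J_l$ is the object $\1^{\oplus l}$ with the endomorphism $\nu$
    that is zero on the first summand and maps the $i$th summand identically
    to the $(i-1)$st for $2 \le i \le l$.
    For a subset $T \subset \{2, 3, \dots\}$ and $n \ge 0$ we set
    \[
        N_{T,n} := \bigoplus_{l \in T,\ l \le n} J_l
        \qquad \text{and} \qquad
        y_{T,n} := x_n \oplus (N_{T,n} \ot H),
    \]
    where the second summand carries the endomorphism $\nu \ot \id_H$.
\end{nrem}

\begin{lem}\label{lem:jordan}
    For every $T$ the sequence $(y_{T,n})_{n \ge 0}$ is interleaved.
\end{lem}
\begin{proof}
    Let $\tilde J_l := \bigoplus_{i=1}^l \1(i)$, with the endomorphism that is zero
    on $\1(1)$ and is $\tau: \1(i) \to \1(i-1)$ on the other summands.
    Then $\colim \tilde J_l \cong J_l$ and $\gr \tilde J_l \cong (\1^{\oplus l}, 0)$.
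    Let $\tilde N$ be the sum of the $\tilde J_l$ over all $l \in T$ with $l \le n$,
    and let $d$ be the sum of these $l$.
    The filtered model $x_n(0) \oplus (\tilde N \ot H(0))$
    shows that $x_{n+d} \dto y_{T,n}$.
    The filtered model $x_n(0) \oplus (N_{T,n}(0) \ot \tilde H)$
    shows that $y_{T,n} \dto x_n$.
\end{proof}

\begin{construction}
    For an endomorphism $u: V \to V$ in a tt-category and $m \ge 2$
    we define $g_m(V, u)$ as the composite
    \[
        \fib(u^m) \longrightarrow V \xrightarrow{\ u^{m-1}\ } V
        \longrightarrow \cofib(u^m).
    \]
    Up to isomorphisms of its source and target this is independent of
    the chosen triangles, and is compatible with tt-functors, with direct sums,
    and with tensoring by an object.
\end{construction}

\begin{lem}\label{lem:blocks}
    The morphism $\name{g_m(y_{T,n})}$ is zero if $m \notin T$,
    and is a split monomorphism if $m \in T$ and $n \ge m$.
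\end{lem}
\begin{proof}
    We have $g_m(x_n) = 0$ because $m \ge 2$.
    Next consider $J_l$. If $l < m$, then $\nu^{m-1} = 0$ and so $g_m(J_l) = 0$.

    If $l > m$, then $\nu^m$ is zero on the first $m$ summands
    and maps the remaining ones isomorphically onto the first $l - m$ summands.
    Hence $\fib(\nu^m) \to J_l$ factors through the first $m$ summands.
    These are sent to the first summand by $\nu^{m-1}$,
    and the first summand is killed by $J_l \to \cofib(\nu^m)$.
    So again $g_m(J_l) = 0$. This proves the first claim.

    If $l = m$, then $\nu^m = 0$, so $\fib(\nu^m) \to J_m$ has a section
    and $J_m \to \cofib(\nu^m)$ has a retraction.
    Moreover $\nu^{m-1}$ maps the last summand identically to the first.
    For $m \in T$ and $n \ge m$ the block $J_m$ is a summand of $y_{T,n}$,
    so there are morphisms $\alpha$ and $\beta$ with
    $\beta \circ g_m(y_{T,n}) \circ \alpha = \id_\1$.
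    Then $\beta \ot \alpha^\vee$ is a retraction of $\name{g_m(y_{T,n})}$.
\end{proof}

\subsection{Proof of theorem \ref{thm:C}}

\begin{thm}[Theorem \ref{thm:C}]\label{thm:Cp}
    The prime $\mcP_\infty$ restricts to $\mcP$.
    The fibre $\phi^{-1}(\mcP_\infty)$ has at least two elements for $\cC\{X, f\}$,
    and at least continuum many for $\cC\{X, e\}$.
\end{thm}
\begin{proof}
    The first claim is part of construction \ref{con:H}.

    For $\cC\{X, f\}$ apply proposition \ref{prop:interleaved} to the sequence $(x_n)$
    and to the sequence $(y_n)$ from lemma \ref{lem:pointed}.
    All $F_{x_n}(f)$ are zero and all $F_{y_n}(f)$ are split monomorphisms.
    So $f$ vanishes at the first of the resulting homological primes,
    but not at the second.

    For $\cC\{X, e\}$ lemma \ref{lem:jordan} and proposition \ref{prop:interleaved}
    give a homological prime $\mcB_T$ above $\mcP_\infty$
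    for each $T \subset \{2, 3, \dots\}$.
    By lemma \ref{lem:blocks} the morphism $\name{g_m(X, e)}$ vanishes at $\mcB_T$
    if and only if $m \notin T$. Hence $\mcB_T$ determines $T$.
\end{proof}

\begin{cor}[Corollary \ref{cor:D}]\label{cor:Dp}
    For every $p$ and $0 \le n \le \infty$ there is a prime of $\Sp^\omega\{X, f\}$
    that restricts to the $K(n)$-acyclic finite spectra
    and lies below more than one homological prime.
    The conjecture also fails for rigid $2$-rings over any given field,
    and over the dualisable $K(n)$-local or $T(n)$-local spectra for any finite $n$.
\end{cor}
\begin{proof}
    The $K(n)$-acyclic finite spectra form a prime of $\Sp^\omega$
    by the K\"unneth theorem, so the first claim is a case of theorem \ref{thm:Cp}.
    For the second, take $\cC$ to be the perfect complexes over the field,
    or the dualisable $K(n)$-local or $T(n)$-local spectra.
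    These are non-zero rigid $2$-rings, and every non-zero tt-category
    has a prime \cite{Bal05}.
\end{proof}


\section{Application: residue fields without a common extension}

If two homomorphisms from a commutative ring to fields have the same kernel,
then the two fields embed compatibly into a third.
One would like an analogous uniqueness statement for residue fields of tt-categories;
see the discussion in \cite[Section 1.1]{BHR26}.
The proof of theorem \ref{thm:A} shows that there is none in characteristic $p$,
even for the bordism category.

\begin{construction}
    Let $k$ have characteristic $p$ and $\gd \in \IF_p$.
    Fix a non-principal ultrafilter on the positive integers
    and let $\mcL$ be the corresponding ultrapower of $D^b(k)$.
    Its objects are sequences of objects of $D^b(k)$,
    and its morphisms are germs of sequences of morphisms along the ultrafilter.
    With the termwise structure this is a tt-category.
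    A non-zero morphism out of the unit is termwise non-zero on a set in the ultrafilter,
    so $\mcL$ is a split field.
    For each $p$-adic lift $t$ of $\gd$ the integers \eqref{eq:sequence}
    define a tt-functor
    \[
        \Phi_t := (\omega_{n(t,i)})_{i \ge 1}: \mcK_\gd \longrightarrow \mcL.
    \]
\end{construction}

\begin{proposition}
    All of the functors $\Phi_t$ have kernel zero.
    If $t \neq t'$ and $G, G': \mcL \to \mcM$ are tt-functors with
    $G \circ \Phi_t \cong G' \circ \Phi_{t'}$, then $\mcM = 0$.
\end{proposition}
\begin{proof}
    The first claim follows from proposition \ref{prop:objects}.
    Choose $j$ with $t_j \neq t'_j$ and let $g := \rho(a_j(X), t_j)$.
    By lemmas \ref{lem:rank} and \ref{lem:digits} the morphism $\Phi_t(g)$ is zero
    and $\Phi_{t'}(g)$ is a split monomorphism.
    So in $\mcM$ a zero morphism out of the unit has a retraction,
    which forces $\1 = 0$.
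\end{proof}


\end{document}
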